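# A Complete Technique for Accelerating Linear Loops with Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frohn and Giesl compute quantifier-free closed forms for array loops with constant strides, provided that the loop is *a-solvable* and that an associated system of recurrences can be solved. For linear loops, we remove both provisos. We characterize the linear loops that have quantifier-free closed forms, and we give an algorithm that finds these closed forms whenever they exist. Arrays may have any dimension, and they may be read and written at symbolic distances, in different directions, and at different speeds. The algorithm is a decision procedure if no array that is traversed at two speeds in the same direction depends on itself. Once indices may be polynomial, no complete algorithm exists.

## 1 Introduction

To accelerate a loop, one needs *closed forms*, which give the values of its variables after $n$ iterations. Closed forms are most useful without quantifiers, since SMT solvers can then use them to find counterexamples.

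For arrays, the strongest result that we know of is the main theorem of Frohn and Giesl [6]. It yields quantifier-free $\lambda$-expressions under three assumptions. First, the loop is *a-solvable*. Roughly, the writes to each array move in one direction, and each right-hand side reads either only cells written in the preceding iteration or only cells not yet written. Second, certain recurrences can be solved. Third, the written indices have constant strides, i.e., they change by constant vectors.

These conditions are far from necessary. They exclude copying within an array and reversing an array in place. Moreover, when they fail, one does not learn whether a closed form exists.

We determine exactly when closed forms exist for *linear* loops, whose indices are affine in counters and whose right-hand sides are linear in the data. The resulting algorithm is *complete*: it succeeds on every linear loop whose variables have quantifier-free closed forms in the language of [6]. So on linear loops, no technique with this output language can do more.

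## 2 Overview and Contributions

None of the following loop bodies is a-solvable. All assignments are simultaneous.

$$
\begin{array}{lrcl}
\mathcal T_{copy}: & (i,\ j,\ a[j]) &\gets& (i+1,\ j+1,\ a[i])\\
\mathcal T_{rev}: & (i,\ j,\ a[i],\ a[j]) &\gets& (i+1,\ j-1,\ a[j],\ a[i])\\
\mathcal T_{tel}: & (i,\ x) &\gets& (i+1,\ x+a[i+1]-a[i])\\
\mathcal T_{win}: & (i,\ j,\ x) &\gets& (i+1,\ j+1,\ x+a[j]-a[i])\\
\mathcal T_{dbl}: & (i,\ a[2i]) &\gets& (i+1,\ a[i])
\end{array}
$$

The first three have closed forms. For example, after $n$ iterations of $\mathcal T_{copy}$, a cell $a[c]$ with $j\le c<j+n$ contains

$$\mathbf{if}\ (i<j)\ \ a[\,i+(c-i)\bmod (j-i)\,]\ \ \mathbf{else}\ \ a[c-j+i].$$

The last two have none. In $\mathcal T_{win}$, the value of $x$ depends on unboundedly many cells. In $\mathcal T_{dbl}$, each value depends on a single cell, but it may pass unboundedly often between accesses of different speeds. We show that these two phenomena and superpolynomial growth are the only obstacles.

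To this end, we first separate accesses with different strides. What remains is a network of queues of symbolic lengths, which we analyze with generating functions. Then we account for the values that pass between different strides.

Our contributions are **(1)** a characterization of the linear loops with closed forms, **(2)** a complete algorithm for computing them, **(3)** a decision procedure for a class that contains all linear loops over scalars and one-dimensional arrays with strides in $\{-1,0,1\}$, and **(4)** impossibility results beyond linear loops.

**Outline:** Sect. 3 fixes notation. Sect. 4 and 5 lead to the main result, Thm. 13. Sect. 6 covers related work, and Sect. 7 the limits of the result. The proofs are in App. A.

## 3 Preliminaries

**Arrays and Expressions:** We use the setting of [6]. A variable of arity $k$ denotes a function $\mathbb Z^k\to\mathbb Z$, and scalars have arity $0$. *Expressions* are built from integers, lvalues $x[\mathbf e]$, the operators $+,-,\cdot,\mathsf{div}$, and if-then-else. Conditions are Boolean combinations of comparisons and divisibility tests, so our expressions are always quantifier-free. Division rounds down, and division by $0$ yields $0$. A *term* is an expression whose variables are scalars.

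**Loops:** The body of a loop is a simultaneous assignment. If several left-hand sides denote the same cell, the first one takes precedence. A *closed form* for $x$ is a $\lambda$-expression $\lambda\mathbf c.\,e$ that denotes the value of $x$ after $n$ executions of the body, for all $n\in\mathbb N$ and all initial states. The loop guard is irrelevant for this notion. A loop *has closed forms* if each of its variables has one.

**Definition 1 (Linear Loop).** A loop is *linear* if its variables can be divided into *counters* and *data variables* such that:

- each counter is a scalar that changes by a fixed integer, possibly $0$, in each iteration;
- all indices are affine in the counters, with integer coefficients;
- the right-hand side of each assignment to a data variable is an integer linear combination of data lvalues plus an integer polynomial in the counters.

We fix a linear loop $\mathcal T$. Let $v$ be the vector of initial counter values and $d$ the vector of their increments. The *memory* consists of the cells of the data variables. The effect of $n$ iterations on the memory is an affine map, whose matrix we call $M(v,n)$.

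Iterations are numbered from $0$, and these numbers are called *times*. A *head* is a data lvalue on either side of the assignment. At time $t$, the head $x[\mathbf r]$ *visits* the cell with index $\mathbf r(v)+t\delta$, where the constant vector $\delta$ is its *stride*. It is *moving* if $\delta\ne0$. It *finds* the content of this cell before the iteration and *leaves* the content after it.

**Definition 2 (Sparse Loop).** $\mathcal T$ is *sparse* if there is a $K$ such that, for all $v$ and $n$, each row of $M(v,n)$ has at most $K$ non-zero entries, each of absolute value at most $(2+|v|+n)^K$.

**Lemma 3 (Cells Read by Closed Forms).** *If $\mathcal T$ has closed forms, then it is sparse. Moreover, there are finitely many vectors of terms such that, whenever $M(v,n)[c,c']\neq0$, the index of $c'$ is the value of one of them at $v$, $n$, and the index of $c$.*

**Presburger Arithmetic:** *Definable* means definable in $(\mathbb Z,+,<)$. We use the following facts, all of which are effective.

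- **(P1)** Definable sets are Boolean combinations of linear inequalities and congruences. Definable functions are piecewise affine on such sets, so they can be written as terms.
- **(P2)** Definable sets are finite disjoint unions of *linear sets* $g_0+\mathbb Ng_1+\dots+\mathbb Ng_r$ with linearly independent *periods* $g_1,\dots,g_r$ [7,10].
- **(P3)** Consider a power series $P/\prod_i(1-m_i)$ in $k$ variables, where $P$ is a polynomial and the $m_i\ne1$ are monomials. Its coefficients form a piecewise quasi-polynomial [18, Thm. 1.10], see also [16]. Thus $\mathbb N^k$ has a partition as in (P2) such that the coefficients are given by a polynomial on each piece.

## 4 Closed Forms for Split Loops

The *split loop* $\mathcal T^\circ$ uses a separate copy of each data variable for each stride. Two heads of the same copy are *aligned* if their indices differ by an integer multiple of their stride. The *shape* of $v$ records which heads are aligned and the signs of these multiples. We fix a shape and identify heads of the same copy with equal indices.

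Aligned moving heads visit their common cells in a fixed order. The first of them is a *front*. Every other head $j$ follows its predecessor with a *delay* of $p_j\ge1$ iterations. A head with stride $0$ is its own predecessor, with delay $1$.

Let $u(t)$ be the vector of values found by the fronts at time $t$, and $y(t)$ the vector of values found by the other heads. Each of the latter finds what its predecessor left, so

$$y_j(t+p_j)=\big(Ay(t)+Bu(t)+\pi(v+td)\big)_j\qquad(t\ge0).\tag{1}$$

The integer matrices $A,B$ and the vector of polynomials $\pi$ depend only on the shape. The *initial values* $u_l(t)$ for $t\ge0$ and $y_j(t)$ for $0\le t<p_j$ are the initial contents of pairwise different cells.

The delay vectors that occur for a shape form a definable set. By (P2), it is a finite union of sets $\{p^0+Gq\mid q\in\mathbb N^r\}$, where $p^0\ge1$ and $G\ge0$. A shape together with one of these sets is a *network*. Thus $\mathcal T$ has finitely many networks, and $v$ determines its network and $q$ definably.

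We introduce a variable $z$ and variables $X=(X_1,\dots,X_r)$. With $G_j$ denoting the $j$-th row of $G$, let

$$Z=\operatorname{diag}\big(z^{p^0_j}X^{G_j}\big),\qquad D=\det(\mathrm{Id}-ZA),\qquad H=(\mathrm{Id}-ZA)^{-1}.$$

The entries of $H$ are power series in which the $X$-degree of each monomial is at most a constant times its $z$-degree. Hence we may substitute $X_i=z^{q_i}$, which we indicate by the subscript $q$.

Let $Y,U,\Pi$ be the generating functions of $y(t)$, $u(t)$, $\pi(v+td)$, and let $Y^0_j=\sum_{t<p_j}y_j(t)z^t$. Then (1) is equivalent to

$$Y=H_qY^0+(HZB)_q\,U+(HZ)_q\,\Pi.\tag{2}$$

A *ray* with *direction* $m$ is a series $\sum_{s\ge0}P(s)\,m_0m^s$, where $P\in\mathbb Q[s]$ and $m_0$ and $m\neq 1$ are monomials.

**Definition 4 (Thin Network).** A network is *thin* if the following holds.

- **(N1)** $D$ divides a product of binomials $1-m$ with monomials $m\ne1$.
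- **(N2)** All entries of $HZB$ are polynomials.
- **(N3)** If $G_j\ne0$, then each entry in column $j$ of $H$ is a polynomial plus finitely many rays whose directions contain every variable of $Z_{jj}$.

*Example 5.* For $\mathcal T_{copy}$ with $i<j$, the head $a[i]$ follows the front $a[j]$ with delay $1+q$. We get $A=1$, $B=0$, and $H=\sum_s(zX)^s$, so this network is thin. For $\mathcal T_{win}$ with $i<j$, the entry of $HZB$ for $x$ is $z(1-zX)/(1-z)$, which violates (N2). For $\mathcal T_{tel}$, the delay is $1$, and this entry becomes $z$.

**Lemma 6 (Sparse Loops Have Thin Networks).** *Thinness is decidable. If $\mathcal T$ is sparse, then all its networks are thin.*

**Lemma 7 (Closed Forms for Thin Networks).** *For a thin network, one can compute an expression for $y(t)$ in $t$, $v$, and the initial values.*

## 5 Closed Forms for Linear Loops

**Phases:** We return to $\mathcal T$. Consider heads $h,h'$ of the same variable with strides $\delta\ne\delta'$, and let time range over $\mathbb Z$. There are two cases.

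1. Both heads move along the same line, so $\delta=\alpha\delta'$ with $\alpha\notin\{0,1\}$. Then their positions agree at a unique time $\kappa\in\mathbb Q$. If $h$ at time $t$ and $h'$ at time $t'$ visit the same cell, then
$$t'-\kappa=\alpha\,(t-\kappa).\tag{3}$$
2. Otherwise, they have at most one cell in common. If there is one, let $\kappa$ be the time at which it is visited by a fixed moving head among the two.

A time $t$ is *critical* if $|t-\kappa|<1$ for one of these $\kappa$. The critical times are definable from $v$, and their number is bounded. A *phase* is an interval of non-critical times. Within a phase, heads with different strides can only share a cell in the first case, and only if $\alpha>0$.

Fix a rational $\varepsilon\in(0,\frac12]$ such that $|\alpha-1|\ge\varepsilon$ for all ratios $\alpha\ne1$ of parallel non-zero strides. By shifting $v$, we can write any phase as $[0\,..\,N)$. Let

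$$\tau(t)=\min(t+1,\ N-t).$$

Then $|t-\kappa|\ge\tau(t)$ for all $\kappa$ and all $t$ in the phase. The *first half* of the phase consists of the times with $\tau(t)=t+1$, and the remaining times form the *second half*.

**Segments:** A *segment* is an interval $I$ within one half of a phase such that $|I|\le\lceil\varepsilon N\rceil$. It is described by the tuple $\sigma$ consisting of $v$, $N$, and the endpoints of $I$.

A moving head is *exposed* in $I$ if it is a front or its delay is at least $|I|$. An *event* is a pair $e=(h,t)$ where $h$ is exposed and $t\in I$. We write $c(e)$ for the cell visited and $f(e)$ for the value found there. For events $e=(h,t)$ and $e'=(h',t')$, let

$$R(e,e')=M(v+t'd,\ t-t')\,[c(e),c(e')]\quad\text{if }t'\le t,$$

and let $R(e,e')=0$ otherwise. So $R$ describes how the values found at events depend on each other.

**Definition 8 (Shallow Loop).** $\mathcal T$ is *$K$-shallow* if, for every segment, each row of $R$ has at most $K$ non-zero entries. It is *shallow* if this holds for some $K$.

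*Example 9.* Start $\mathcal T_{dbl}$ with $i=1$. The value that $a[i]$ finds at index $2^k$ was found earlier at the indices $2^{k-1},\dots,2,1$. For large $N$, all these events lie in one segment. So $\mathcal T_{dbl}$ is sparse, but not shallow.

A *rule* consists of heads $h,h'$, rationals $\gamma$ and $\alpha$ with $\alpha>0$ and $|\alpha-1|\ge\varepsilon$, a rational affine function $\beta(\sigma)$, and a definable *guard* in $(\sigma,t)$. The guard must imply that $e=(h,t)$ and $e'=(h',\alpha t+\beta(\sigma))$ are events, and that $e'$ precedes $e$ by at least $\varepsilon\tau(t)$. A finite list of rules defines a matrix $E$, where each rule whose guard holds contributes $\gamma$ to $E(e,e')$.

**Lemma 10 (Dependencies Between Events).** *Let all networks be thin. Then one can compute rules, and an expression $f^0$ over the state at the beginning of the segment, such that*

$$f=f^0+Ef\qquad\text{and}\qquad R=(\mathrm{Id}-E)^{-1}.$$

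*Moreover, if $t'\le t$, then for all $s\in I$ with $t'-\varepsilon\tau(t')<s\le t'$ we have*

$$R(e,e')=M(v+sd,\ t-s)\,[c(e),c(e')].\tag{4}$$

**Lemma 11 (Closed Forms for Shallow Loops).** *Let all networks be thin. Given $K$, it is decidable whether $\mathcal T$ is $K$-shallow. If so, closed forms can be computed.*

The converse is harder, because terms with multiplication and division are much more expressive than Presburger arithmetic.

**Lemma 12 (Shallowness Is Necessary).** *If $\mathcal T$ has closed forms, then it is shallow.*

**The Main Result:** A variable is *multi-speed* if it has heads with strides $\delta\ne0$ and $\alpha\delta$ for some $\alpha>1$. A variable *depends on* those that occur in the right-hand sides of its assignments, and we close this relation transitively. We call $\mathcal T$ *steady* if no multi-speed variable depends on itself. In Sect. 2, all loops except $\mathcal T_{dbl}$ are steady.

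Our algorithm is as follows.

1. Compute the networks. If one is not thin, report that $\mathcal T$ has no closed forms.
2. For $K=1,2,\dots$, check whether $\mathcal T$ is $K$-shallow. If so, return the closed forms of Lemma 11.

**Theorem 13 (Closed Forms for Linear Loops).** *Let $\mathcal T$ be any linear loop.*

*(a) $\mathcal T$ has quantifier-free closed forms if and only if it is sparse and shallow.*

*(b) All answers of the algorithm are correct, and it returns closed forms whenever $\mathcal T$ has them.*

*(c) If $\mathcal T$ is steady, then the algorithm terminates, and $\mathcal T$ has closed forms if and only if it is sparse.*

**Corollary 14.** *A steady linear loop has computable closed forms if each right-hand side contains at most one data lvalue, with coefficient $\pm1$.*

Non-linear assignments can be added on top, in the manner of [6]. Suppose that the written indices of $x$ have constant strides. Then the last write to a cell of $x$ is definable from the cell, $n$, and the initial values of these indices. So $x$ has a closed form as soon as its right-hand sides do. For a-solvable loops, these come from [6, Sect. 4]. Thm. 13 supplies them for arbitrary expressions over a linear sub-loop with closed forms, including products and indirect reads. The combined technique strictly extends that of [6].

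## 6 Related Work

The closest work is [6], from which we take the loop model, the language of closed forms, and the description of a cell by its last write. Its main theorem covers some non-linear loops, but it gives only a sufficient condition. The earlier array techniques [1,9,11] also rely on sufficient conditions or on approximation.

For scalar affine maps, Boigelot [2] characterized when iteration preserves Presburger definability. Roots of unity play the same role there as in (N1).

That last writes are definable is the basis of array dataflow analysis [5], and cutting at critical times is a form of index set splitting [8]. Systems like (1) are known in signal processing as feedback delay networks. Schlecht and Habets [15] study when such a network is lossless for all choices of delays.

The proof of Lemma 12 evaluates terms on rapidly growing, highly divisible inputs, an idea used by Mansour, Schieber, and Tiwari [13]. Our inputs must also have prescribed $p$-adic residues. Adjoining such elements one at a time resembles Wilkie's construction of models of open induction [17].

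## 7 Limits and Conclusion

The assumption of constant strides cannot simply be deleted from the theorem of [6], and constant strides alone do not allow for completeness.

**Proposition 15 (Beyond Linear Loops).**

*(a) Some a-solvable loop with solvable recurrences has no closed forms.*

*(b) If Def. 1 is relaxed to allow polynomial indices of stride $0$, or to allow multiplication and $\mathsf{div}$ in right-hand sides, then the loops with closed forms are not recursively enumerable. So no complete algorithm exists for either class.*

**Conclusion:** For linear loops, a-solvability and the solvability of recurrences can be replaced by the weakest possible assumption, namely that closed forms exist. Here, completeness refers to closed forms for all variables and to the operators $+,-,\cdot,\mathsf{div}$. We did not settle whether shallowness is decidable. Thus, on a loop that is not steady and has no closed forms, the algorithm may run forever. We have not implemented it.

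## A Proofs

### Proof of Lemma 3

Consider the closed form of a data variable. In the index of each data lvalue occurring in it, replace all data lvalues by $0$. The resulting terms denote the cells that are read when the closed form is evaluated on the zero memory. If $c'$ is not among them, then setting $c'$ to $1$ changes the value of no subexpression, so $M(v,n)[c,c']=0$.

Each entry of $M(v,n)$ is the difference of two values of the closed form on memories with contents in $\{0,1\}$. So it is polynomially bounded in $|v|$, $n$, and the index of $c$. Unless this index is $O(1+|v|+n)$, the cell $c$ is never visited, and its row is a unit vector. ∎

### Proof of Lemma 6

*Decidability.* (N1) holds iff every irreducible factor of $D$ is, up to sign, a cyclotomic polynomial evaluated at a monomial. (N2) is checked by polynomial division.

Given (N1), we apply (P3) to the entries of $H$. If (N3) holds, then the support of each relevant entry lies on finitely many lines with admissible directions. So every piece with a non-zero polynomial is a point or has a single period, which is admissible. Conversely, this property implies (N3).

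*Consequences of sparsity.* Fix a network, a vector $q$, and a corresponding $v$. Each $v+sd$ has the same shape and delays. If heads with strides $\delta\ne\delta'$ share a cell during $[s\,..\,s+t]$, then $s(\delta-\delta')=O(1+|v|+t)$. So for a suitable $s=O(1+|v|+t)$ this does not happen, and $\mathcal T$ behaves like $\mathcal T^\circ$ during these iterations.

Hence the coefficients of the initial values in $y_k(t)$ are entries of one row of $M(v+sd,t)$. By (2), we obtain the following, where $K$ does not depend on $q$.

- (i) Each entry of $(HZB)_q$ has at most $K$ non-zero coefficients.
- (ii) In each entry of column $j$ of $H_q$, at most $K$ of any $p_j$ consecutive coefficients are non-zero.
- (iii) For fixed $q$, the coefficients of $H_q$ grow at most polynomially.

*(N1).* The Mahler measure of a polynomial is the geometric mean of its absolute value on the unit torus. By (iii), $H_q$ converges in the open unit disc. As $D_q\det H_q=1$, the polynomial $D_q$ has no zero there. Since $D_q(0)=1$, it has measure $1$ by Jensen's formula.

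By Lawton's theorem [12], the measure of $D(z,z^Q,\dots,z^{Q^r})$ tends to that of $D$ as $Q\to\infty$. So $D$ has measure $1$. By Boyd's theorem [3], an integer polynomial of measure $1$ is, up to sign and a Laurent monomial, a product of cyclotomic polynomials evaluated at Laurent monomials. As $D(0)=1$, every factor of $D$ has a non-zero constant term. So none of these arguments has both positive and negative exponents, and (N1) follows.

*(N2) and (N3).* If $r=0$, then (i) gives (N2), and (N3) is vacuous. Otherwise, let $F=\sum_cF_c(z)X^c$ be an entry of $HZB$, or of a column $j$ of $H$ with $G_j\ne0$.

Choose $\omega\in\mathbb R_{>0}^r$ with coordinates that are linearly independent over $\mathbb Q$, and let $q=\lceil Q\omega\rceil$ with $Q\to\infty$. The numbers $c\cdot\omega$ are distinct, and only finitely many lie below any bound. We have $F_q=\sum_cF_c(z)z^{c\cdot q}$.

We claim that each $F_c$ is a polynomial. Otherwise, take a counterexample with minimal $c\cdot\omega$, and consider the first $K+1$ monomials of $F_cX^c$. For large $Q$, their exponents in $F_q$ lie above those contributed by all $c'$ with $c'\cdot\omega<c\cdot\omega$, and below those contributed by all other $c'\neq c$. So they do not cancel. Their distances are independent of $Q$. This contradicts (i), or it contradicts (ii) because $p_j\to\infty$.

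By the same comparison of exponents, any finitely many monomials of $F$ now survive in $F_q$ without collisions when $Q$ is large. With (i), this proves (N2).

With (ii), it shows that at most $K$ monomials $z^aX^c$ of $F$ have $c\cdot\omega$ in any given interval of length less than $G_j\cdot\omega$. So $F$ has $O(L)$ monomials of degree at most $L$. Now apply (P3). A piece with at least two periods and a non-zero polynomial would contribute $\Omega(L^2)$ such monomials. Hence $F$ is a polynomial plus finitely many non-zero rays, all with disjoint supports.

Let $z^{g_0}X^g$ be the direction of one of these rays. It has $K+1$ consecutive non-zero coefficients, so $Kg\cdot\omega\ge G_j\cdot\omega$. This holds for a dense set of $\omega>0$, so $Kg\ge G_j$ componentwise. Finally, $g_0>0$, since the $X$-degrees in $H$ are bounded in terms of the $z$-degrees. This proves (N3). ∎

### Proof of Lemma 7

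We express the coefficient of $z^t$ in each summand of (2). Rational constants are harmless, as they can be cleared by a final exact division.

By (N2), the summand $(HZB)_qU$ contributes a fixed linear combination of values $u_l(t-w)$, where each $w$ is affine in $q$ and values with $t<w$ are omitted.

Next, consider $Y_j^0$ with $G_j\ne0$. Single monomials of $H$ are treated as before. For a ray, let $m_0$ and $m$ become $z^{w_0}$ and $z^w$. It contributes

$$\sum_s P(s)\,y_j(t-w_0-sw),\qquad\text{summed over } s\ge0\text{ with }0\le t-w_0-sw<p_j.$$

Let $C$ be the largest entry of $p^0$ and $G$. By (N3), we have $p_j\le Cw$. So only the $C$ candidates $s=((t-w_0)\mathbin{\mathsf{div}}w)-i$ with $0\le i<C$ can occur, and the sum is an expression.

It remains to treat $\Pi$ and those $Y_j^0$ with $G_j=0$. The latter contain a fixed number of initial values. Let $\mathcal Q$ be the ring of series $P(z)/(1-z^k)^l$ with $P\in\mathbb Q[z]$. The entries of $\Pi$ are combinations of elements of $\mathcal Q$ whose coefficients are polynomials in $v$.

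Let $\mathcal M$ be the $\mathcal Q$-module generated by all monomials and all rays whose direction contains $z$. It is closed under multiplication by monomials. So it suffices to prove two claims.

*All entries of $H$ lie in $\mathcal M$.* Write $Z=Z_0+Z_1$, where $Z_0$ contains the entries with $G_j=0$. The matrix $H_0=(\mathrm{Id}-Z_0A)^{-1}$ has denominator $D(z,0)$, so its entries lie in $\mathcal Q$ by (N1). We have

$$H=H_0+HZ_1AH_0,$$

and $HZ_1$ only involves columns of $H$ that are covered by (N3).

*For $F\in\mathcal M$, the coefficient of $z^t$ in $F_q$ is a term in $t,q$, up to a constant denominator.* The coefficient sequence $g$ of an element of $\mathcal Q$ is a quasi-polynomial plus a finitely supported sequence. This settles products with monomials. A product with a ray yields

$$\sum_{0\le s\le (t-w_0)\,\mathsf{div}\,w}P(s)\,g(t-w_0-sw).$$

The finitely supported part of $g$ gives boundedly many summands, which are found by division. For the quasi-polynomial part, we distinguish the residues of $t,w_0,w,s$ modulo its period. Each case is the sum of a polynomial over an interval, which is a polynomial in the parameters and the endpoints. ∎

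### Proof of Lemma 10

*Heads that are not exposed satisfy (1) within $I$.* For stride $0$, this holds because no moving head visits their cell during a phase.

Let $j$ be a moving head with stride $\delta$ and delay $p_j$. Suppose that it visits a cell at time $t\in I$, and that a head $h'$ with a different stride visits this cell at a time $t'\in I$ with $t-p_j\le t'<t$. The lead of $h'$ over $j$, measured in multiples of $\delta$, is an affine function of time whose slope has absolute value at least $\varepsilon$. At time $t'$, it equals $t-t'\in(0,p_j]$.

On the real interval $(-1,N)$, the lead equals neither $0$ nor $p_j$. Otherwise $h'$ would meet $j$ or its predecessor, and the phase would contain a critical time. Hence $p_j\ge\varepsilon N$, so $p_j\ge|I|$ and $j$ is exposed.

Thus all values found during $I$ are given by (2), with time counted from the beginning of $I$. The initial values of the exposed heads are the numbers $f(e)$. The other initial values come from the memory at the beginning of $I$.

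*The rules.* In a column $j$ of $H_q$ that belongs to an exposed head, only exponents below $|I|\le p_j$ matter. These come from a fixed finite set of monomials of $H$. If $G_j=0$, take those of $z$-degree below $p_j^0$. Otherwise, take the polynomial part and the first $C$ summands of each ray.

Together with (N2) and Lemma 7, this describes the value left by any head at a time $t''\in I$. It is an expression over the state at the beginning of $I$, plus a fixed linear combination of values $f(h',t''-w)$. Here each $w\ge0$ is affine in $q$, and times outside $I$ are omitted.

Now let $e=(h,t)$ be an event. The value $f(e)$ was left at the last earlier visit to $c(e)$ in $I$. If there is no such visit, it is the content of $c(e)$ at the beginning of $I$. The last visit is definable. Since $h$ is exposed, it is made by a head with a different stride. By (3), its time is

$$t''=\kappa+\alpha(t-\kappa)\le t-\varepsilon\tau(t),$$

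where $\alpha>0$. Splitting into cases by (P1) yields $f^0$ and the rules.

*The matrix $R$.* Add $1$ to the cell $c(e')$ just before iteration $t'$. This adds $1$ to the right-hand side of the equation for $f(e')$ and leaves the other equations unchanged. Hence $R=(\mathrm{Id}-E)^{-1}$. For $s$ as in the lemma, the bound on $t''$ shows that no head visits $c(e')$ during $[s\,..\,t')$. So we may add the $1$ at time $s$ instead, which gives (4). ∎

### Proof of Lemma 11

The row $\rho$ of $R$ at $e$ satisfies

$$\rho(e')=[e'=e]+\sum_{e''}\rho(e'')\,E(e'',e'),$$

where only events $e''$ that are strictly later than $e'$ contribute. Order the events by decreasing time, and break ties by a fixed order on heads. The first non-zero entry is $\rho(e)=1$. Given the first $k$ non-zero entries, the next one is at the first subsequent event where the sum, restricted to these $k$ entries, is non-zero.

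The matrix $E$ is definable and takes finitely many values. So by induction, the existence and position of the $k$-th non-zero entry are definable from $\sigma$ and $e$. Its value ranges over a computable finite set, with definable cases. Thus $K$-shallowness is a sentence of Presburger arithmetic.

If it holds, then $f=Rf^0$ is an expression, and so are all values left during the segment. The final content of a cell is the value left at its definable last visit, or its old content if there is none. This gives closed forms for a segment.

Finally, $[0\,..\,n)$ splits definably into a bounded number of segments and single critical iterations. We compose their closed forms by substitution and $\beta$-reduction. ∎

### An Auxiliary Lemma

Let $S$ be a finite non-empty set of primes, and let $\mathbb Z_S=\prod_{p\in S}\mathbb Z_p$ be the product of the rings of $p$-adic integers. Let ${}^*\mathbb Z\subset{}^*\mathbb Q$ be ultrapowers with respect to a non-principal ultrafilter on $\mathbb N$. We use transfer, overspill, and countable saturation.

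Each element of ${}^*\mathbb Z$ has a *residue* in $\mathbb Z_S$. An *$S$-unit* is a product of powers of primes from $S$ with exponents in ${}^*\mathbb Z$. The *$S$-part* of a non-zero integer is the largest integral $S$-unit that divides it. We write $a\ll b$ if $a^k<b$ for all $k\in\mathbb N$.

**Lemma 16 (Generic Inputs).** *For any $\xi_1,\dots,\xi_m\in\mathbb Z_S$, there are $\eta\in\mathbb Z_S$ and positive infinite integers $\Omega\ll x_1\ll\dots\ll x_m$, where $x_i$ has residue $\xi_i$, with the following property. For every positive infinite $u\le\Omega$ with residue $\eta$, there is a field $F\subseteq{}^*\mathbb Q$ containing $u,x_1,\dots,x_m$ such that:*

*(a) $F$ is closed under rounding down.*

*(b) Let $\mu$ be an $S$-unit whose numerator and denominator are bounded by a standard power of $u$. If some $g\in F$ satisfies $|g-\mu|<u^{-k}$ for all $k\in\mathbb N$, then $\mu\in\mathbb Q$.*

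*Proof.* Each $\mathbb Q_p$ has infinite transcendence degree over $\mathbb Q$. So we can choose $\eta,\eta_1,\dots,\eta_k\in\mathbb Z_S$ such that, in every component, these elements are algebraically independent and the $\xi_i$ are algebraic over $\mathbb Q(\eta_1,\dots,\eta_k)$.

Then $L=\mathbb Q(\eta_1,\dots,\eta_k)$ is a subfield of $\prod_{p\in S}\mathbb Q_p$. The $L$-algebra $L[\xi_1,\dots,\xi_m]$ is finite-dimensional and reduced, so it is generated by a single element $\theta$. After adding an integer and multiplying by a positive integer, we may assume that $\theta$ is invertible in this algebra and lies in $\mathbb Z_S$. Hence

$$\xi_i=\theta\,P_i(\eta_1,\dots,\eta_k,\theta)\,/\,Q(\eta_1,\dots,\eta_k)$$

for integer polynomials $P_i$ and $Q\ne0$. Put $\eta_{k+1}=\theta$.

Let $a_0=\Omega$ be any positive infinite integer. For $1\le j\le k+1$, choose $a_j>2^{a_{j-1}}$ with residue $\eta_j$ that is divisible by all positive integers up to $2^{a_{j-1}}$ that are coprime to $S$. This is possible by Chinese remaindering and saturation. For $j>k+1$, let $a_j=(2^{a_{j-1}})!$, which has residue $0$. Define

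$$x_i=a_{k+1+i}+a_{k+1}\,P_i(a_1,\dots,a_{k+1})\,/\,Q(a_1,\dots,a_k).$$

The $S$-part of the denominator is standard, and it divides the numerator because $\xi_i\in\mathbb Z_S$. The remaining part divides $a_{k+1}$. So the $x_i$ are integers with the required residues and sizes.

Starting from $\mathbb Q$, adjoin $u,a_1,\dots,a_{k+1+m}$ in this order to obtain $F$. Consider one step $F'\subset F'(a)$. The elements of $F'$ are quotients of integer polynomials in the earlier generators, so $a$ exceeds all of them. By polynomial division, each $g\in F'(a)$ has the form

$$g=P(a)+\iota,\tag{5}$$

where $P$ is a polynomial over $F'$ and $|\iota|$ is smaller than all positive elements of $F'$.

For (a), assume that $F'$ is closed under rounding down. Let $b>0$ be a common denominator of the coefficients of $P$ that is an integer polynomial in the earlier generators. We claim that $\rho=a\bmod b$ lies in $F'$. For $a=u$, it is standard, and for $a=a_j$ with $j>k+1$, it is $0$. In the other cases, the $S$-part $b_S$ of $b$ is standard by algebraic independence, and $b/b_S$ divides $a$. So $\rho$ is a standard multiple of $b/b_S$.

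Now $P(a)-P(\rho)$ is an integer. Hence $\lfloor g\rfloor$ differs by at most $1$ from $P(a)-P(\rho)+\lfloor P(\rho)\rfloor$, and it lies in $F'(a)$.

For (b), note that $g$ is bounded by a power of $u$. So when we apply (5) repeatedly, from the top of the tower down to $\mathbb Q(u)$, the polynomial $P$ is constant at each step. We obtain $g_0\in\mathbb Q(u)$ such that $|g_0-\mu|$ is smaller than every standard power of $1/u$. The denominator of $g_0-\mu$ is bounded by a standard power of $u$, so $\mu=g_0$. Since $\eta$ is transcendental in every component, $g_0$ has standard valuation at each prime of $S$. Thus $\mu\in\mathbb Q$. ∎

### Proof of Lemma 12

Assume that $\mathcal T$ has closed forms but is not shallow. By Lemmas 3 and 6, Lemma 10 applies. We say that a family of matrices is *unbounded* if the number of non-zero entries per row is unbounded.

The matrices $R$ are unbounded for segments in first halves or for segments in second halves. We fix one such case and use $\tau$ instead of $t$ as the coordinate. A rule then maps $\tau$ to $\alpha\tau+b(\sigma)$ with $b$ affine. It decreases $\tau$ in the first case and increases it in the second.

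*Step 1: Reduction to congruence guards.* Choose an integer $\lambda\ge2/\varepsilon$ that exceeds $\alpha+1$ for all rules, and write the guards as in (P1). Cut each segment into boundedly many intervals $J=[\tau_1\,..\,\tau_2]$ on which the following have constant truth values: all inequalities in the guards, and the inequalities $\lambda|b|\le\tau$ and $\lambda\tau\le|b|$ for all rules.

Let $R_J$ be the restriction of $R$ to $J$. Let $R'$ be the block diagonal matrix formed by the $R_J$, and let $E'$ consist of the entries of $E$ between different intervals. Then $R=\sum_k(R'E')^kR'$, where $k$ is less than the number of intervals. So the $R_J$ are unbounded as well.

Each rule moves by at least $\varepsilon\tau_1$, so the $R_J$ are bounded on every family with bounded $\tau_2/\tau_1$. If both inequalities for some $b$ fail, then $\tau_2/\tau_1<\lambda^2$.

By (P2), there is therefore a linear set of triples $(\sigma,\tau_1,\tau_2)$ on which the $R_J$ are unbounded, all the truth values are fixed, and each rule satisfies $\lambda|b|\le\tau_1$ or $\lambda\tau_2\le|b|$. From now on, $q\in\mathbb N^r$ denotes the parameters of this linear set.

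We discard the rules with $\lambda\tau_2\le|b|$, as they lead out of $J$. The others satisfy $|b|\le\varepsilon\tau_1/2$. Among them, we keep only those with $\alpha\le1-\varepsilon$ in the first case and those with $\alpha\ge1+\varepsilon$ in the second. The rest would lead forward in time, so their guards fail on $J$.

In the guards, we replace the inequalities by their truth values and add the congruence stating that $\alpha\tau+b$ is an integer. The guards are now Boolean combinations of congruences in $(q,\tau)$. The remaining rules still determine $R_J$, and a sequence of them that leaves $J$ never returns.

As $\tau_2/\tau_1$ is unbounded, some parameter, say $q_r$, increases $\tau_2$ and does not affect $\tau_1$. Since $|b|\le\tau_1$, it affects no $b$ either.

*Step 2: A limit row with infinite support.* Let $S$ contain all primes that divide a modulus, or a numerator or denominator of some $\alpha$. Then the rules act on points $\xi=(q,\tau)\in\mathbb Z_S^{r+1}$.

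A *path* from a head $h$ at $\xi$ is a sequence of rules with matching heads whose guards hold one after the other. Its *weight* is the product of the $\gamma$, and its *slope* $\mu$ is the product of the $\alpha$. Its *end* consists of the final head and the composed affine form $\mu\tau+b'(q_1,\dots,q_{r-1})$, regarded as a formal expression. Only finitely many sequences of rules have a given slope. So we can let $W_\xi$ map each end to the total weight of the paths with this end.

We claim that $W_\xi$ has infinite support for some $h$ and $\xi$. Suppose not. The function $W_\xi$ is the sum of the contribution of the empty path and the result of applying one further rule to $W_\xi$. By induction on the slope, this equation determines it uniquely. For finite support, checking the equation involves finitely many guards, each locally constant in $\xi$. So $W_\xi$ is locally constant. By compactness, the sizes of the supports are bounded.

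However, each row of $R_J$ arises from some $W_\xi$ by evaluating the ends and dropping those outside $J$. This contradicts Step 1. Fix $h$ and $\xi$ such that $W_\xi$ has infinite support.

*Step 3: A cell that the closed form cannot read.* Apply Lemma 16 to the coordinates of $\xi$. This gives nonstandard values

$$\Omega\ll q_1\ll\dots\ll q_{r-1}\ll\tau\ll q_r$$

with residue $\xi$. They describe a nonstandard segment, an interval $J$ with $\tau_1\ll\tau\ll\tau_2$, and an event $e=(h,t)$ with coordinate $\tau$.

By summing a geometric series, a path of slope $\mu$ from $e$ arrives at a coordinate $\tau'$ with

$$|\tau'-\mu\tau|\le\max(1,\mu)\,\tau_1.\tag{6}$$

So paths of standard length stay in $J$. For paths of infinite length, $\tau'/\tau$ is infinitesimal or infinite, so they arrive at other places than the standard ones. Moreover, different standard ends evaluate to different events, as $1,q_1,\dots,q_{r-1},\tau$ are linearly independent over $\mathbb Q$.

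Hence the row of $R$ at $e$ has non-zero entries at the ends of arbitrarily long standard paths. By overspill, $R(e,e')\ne0$ for an event $e'=(h',t')$ at the end of a path of infinite length $l\le\log\log\Omega$.

Let $\tau'$ be the coordinate of $e'$, let $\mu$ be the slope of this path, and let $V=\max(\mu,1/\mu)$. Then $V\ge(1+\varepsilon)^l$ is infinite. The numerator and denominator of $\mu$ are at most $C_0^{\,l}$ for a standard $C_0$. So they are bounded by a standard power of $V$, and $V\ll\Omega$.

By saturation, there is an integer $u$ with residue $\eta$ such that

$$(1+\varepsilon/4)\,V\le u\le(1+\varepsilon/2)\,V.$$

Let $F$ be the field of Lemma 16. Let $s$ be the time with coordinate $\lfloor\tau/u\rfloor$ in the first case and $u\tau$ in the second. This coordinate lies in $J$, and (6) gives $t'-\varepsilon\tau'<s\le t'$. By (4),

$$M(v+sd,\ t-s)\,[c(e),c(e')]\ne0.$$

The numbers $v,N,s,t$ and the index of $c(e)$ lie in $F$, and by Lemma 16(a), terms map integers of $F$ into $F$. By Lemma 3 and transfer, the index of $c(e')$ lies in $F$. As $h'$ is moving, we get $t'\in F$ and thus $\tau'/\tau\in F$.

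By (6), we have $|\tau'/\tau-\mu|\le V\tau_1/\tau<u^{-k}$ for all $k\in\mathbb N$. So Lemma 16(b) yields $\mu\in\mathbb Q$, although $V$ is infinite. This is a contradiction. ∎

### Proof of Theorem 13 and Corollary 14

If $\mathcal T$ has closed forms, then it is sparse and shallow by Lemmas 3 and 12. If it is sparse, then its networks are thin by Lemma 6. If its networks are thin and it is shallow, then the algorithm returns closed forms by Lemma 11. This proves (a) and (b).

For (c), it suffices to show that a steady loop with thin networks is shallow. Let $e_0,\dots,e_k$ be events with $E(e_i,e_{i+1})\ne0$ for all $i<k$. Their times decrease strictly, data flows from each $e_{i+1}$ to $e_i$, and $e_0,\dots,e_{k-1}$ belong to multi-speed variables.

If two of the latter events had the same head, then data would flow between two different cells of a multi-speed variable, which would thus depend on itself. So $k$ is at most the number of heads. Hence $R=\sum_kE^k$ has boundedly many non-zero entries per row.

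Under the assumptions of the corollary, each row of $M(v,n)$ has at most one non-zero entry, which is $\pm1$. So the loop is sparse, and (c) applies. ∎

### Proof of Proposition 15

(a) The loop with body $(i,\ j,\ a[j])\gets(i+1,\ j+i\cdot i,\ 1)$ is a-solvable, and its recurrences have polynomial solutions. Start it with all variables equal to $0$. For large $n$, the cell $a[n]$ is $1$ after $n$ iterations iff $n=\sum_{k<t}k^2$ for some $t$. These $n$ form an infinite set of density $0$.

However, every term in one variable is eventually a quasi-polynomial (cf. [4]). This follows by structural induction, since a quotient of polynomials is a polynomial plus a function that tends to $0$ and has eventually constant sign. So the set on which a term equals $1$ is eventually periodic, and no closed form exists.

(b) Let $P$ be an integer polynomial in scalars $\mathbf k$ that the loop does not change. Consider the bodies

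$$a[0]\gets a[0]+a[P(\mathbf k)]\qquad\text{and}\qquad x\gets x+x\cdot\big(1\mathbin{\mathsf{div}}(1+P(\mathbf k)^2)\big).$$

If $P$ has no integer root, then the written cells contain $a[0]+n\cdot a[P(\mathbf k)]$ and $x$ after $n$ iterations, so closed forms exist. At a root of $P$, the written value doubles in each iteration, whereas terms grow polynomially.

Thus each of these loops has closed forms iff $P$ has no integer root. By the negative solution of Hilbert's tenth problem [14], such polynomials are not recursively enumerable. ∎
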